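\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\ee{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\U{\mathbf U_{n,g}}
\newcommand\cU{\mathcal U}
\newcommand\cF{\mathcal F}
\newcommand\cW{\mathcal W}
\newcommand\tN{\widetilde N}

\title[The Poisson threshold for cycles in unicellular maps]
{Cycles in unicellular maps of large genus: the threshold for Poisson statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
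Consider a uniformly random map with one face, $n$ edges and genus $g$, where $g\to\infty$ and $g/n$ stays away from $1/2$. Janson and Louf proved that its cycles of bounded rescaled length are asymptotically Poisson, with the intensity found by Mirzakhani and Petri for random hyperbolic surfaces.

We determine how far this extends. The exact lengths of all cycles of rescaled length at most $T$ are asymptotically Poisson in total variation if $T-\log g+\log\log g\to-\infty$. If this quantity tends to $+\infty$, then the total variation distance tends to $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unicellular maps}
A unicellular map is obtained by gluing the sides of a single polygon in pairs, so as to form an oriented surface. When the genus is large, such maps are a discrete model of hyperbolic geometry. They are also tractable, because a bijection of Chapuy, F\'eray and Fusy \cite{CFF} turns them into trees decorated by a permutation. Their local limit in linear genus was found in \cite{ACCR}, and their mesoscopic geometry in sublinear genus was studied in \cite{CKM}.

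\subsection{Short cycles in high genus}
Let $\U$ be a uniform rooted unicellular map with $n$ edges and genus $g$, and let $N_\ell$ be its number of simple cycles of length $\ell$. Janson and Louf proved two Poisson limit theorems for these numbers. If $g/n$ converges to a limit in $(0,1/2)$, then any fixed number of the $N_\ell$ converge to independent Poisson variables \cite{JL1}. If $1\ll g\ll n$, then the cycle lengths divided by $L_n=\sqrt{n/(12g)}$ converge to a Poisson process with intensity $(\cosh t-1)/t$ \cite{JL2}. This is the process that Mirzakhani and Petri \cite{MP} obtained for closed geodesics on Weil--Petersson random surfaces. Barazer, Giacchetto and Liu \cite{BGL} found the same limit for metric maps with a fixed number of faces.

All these theorems concern a bounded window of rescaled lengths, which contains a bounded number of cycles on average. Recent work on longer geodesics \cite{Rud,Leung} also lets $g\to\infty$ before the length.

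Growing lengths have been studied for random $d$-regular graphs on $n$ vertices. There, the counts of cycles of length at most $r$ are asymptotically Poisson if $(d-1)^{2r-1}=o(n)$, by McKay, Wormald and Wysocka \cite{MWW}, and if $\sqrt r(d-1)^{3r/2-1}=o(n)$, by Johnson \cite{Joh}. The analogous rescaled lengths for $\U$ would be $\frac12\log g$ and $\frac23\log g$.

\subsection{Our results}
Define $\beta>0$ and $\lambda_\ell(\beta)$ by
\begin{equation}\label{beta}
\frac{\sinh\beta}{\beta}=\frac{n+1}{n+1-2g},
\qquad
\lambda_\ell(\beta):=\frac{\cosh(\beta\ell)-1}{\ell}.
\end{equation}
The rescaled length of a cycle is $\beta$ times its length.

\begin{theorem}\label{Tmain}
Fix $\theta<1/2$, and suppose that $g=g_n\to\infty$ with $g\le\theta n$. Let $R=R_n$ be positive integers and put $T:=\beta R$. Let $Z_\ell$ be independent Poisson variables with means $\lambda_\ell(\beta)$. Then
\[
\dtv\bigl((N_1,\dots,N_R),(Z_1,\dots,Z_R)\bigr)\longrightarrow
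\begin{cases}
0&\text{if }T\ee^T/g\to0,\\
1&\text{if }T\ee^T/g\to\infty.
\end{cases}
\]
\end{theorem}

Thus the threshold is $T=\log g-\log\log g+O(1)$, and there are of the order of $g/\log^2g$ cycles below it. The theorem compares exact lengths, however large $n$ is with respect to $g$. Summing over sets of lengths gives a form that is closer to the earlier results.

\begin{corollary}\label{Csets}
Suppose that $T-\log g+\log\log g\to-\infty$. Let $A_1,\dots,A_k$ be disjoint subsets of $\{1,\dots,R\}$, where both $k$ and the sets may depend on $n$. Then the vector of the sums $\sum_{\ell\in A_i}N_\ell$ is at total variation distance $o(1)$ from a vector of independent Poisson variables with means $\sum_{\ell\in A_i}\lambda_\ell(\beta)$.
\end{corollary}

If $g=o(n)$, then $\beta L_n\to1$, and the case of bounded $T$ gives the main theorem of \cite{JL2}. If $g/n$ has a positive limit, then the case of bounded $R$ gives the main theorem of \cite{JL1}, whose parameter $\tau$ is the limit of $\tanh(\beta/2)$.

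Heuristically, the threshold arises as follows. The number of cycles up to rescaled length $T$ is about $\ee^T/(2T)$. The growth rate of the map fluctuates by $g^{-1/2}$, which changes this number by a relative amount $T/\sqrt g$. This exceeds the Poisson fluctuations when $T\ee^T\gg g$.

For the proof, we reveal the cycles in order of increasing length, and show that the conditional intensity of the next one is almost deterministic. That this suffices is a classical principle \cite{KLS}. We compute the intensity by switchings, as in \cite{MWW,Joh}, but our switchings change only edge lengths. Beyond length $\frac23\log g$ there are cycles contained in the union of two shorter ones, and these need a switching of their own. Above the threshold we use a perturbation argument of the kind developed by Chatterjee \cite{Cha}.

\subsection{Some questions}
Theorem~\ref{Tmain} does not describe the critical window, where $T\ee^T/g$ has a positive limit. It also does not cover $g/n\to1/2$, or maps with several faces.

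On Weil--Petersson surfaces, $\log g-\log\log g$ is the length at which non-simple closed geodesics first appear \cite{HSWX,Huang}. This suggests the following question.

\begin{open}
Up to which length is the simple length spectrum of a Weil--Petersson surface close in total variation to the Mirzakhani--Petri process?
\end{open}

\subsection{Structure of the paper}
Section~\ref{Sdef} contains definitions. In Section~\ref{Sskel} we replace the map by a graph with edge lengths, its skeleton, and in Section~\ref{Scount} we count subgraphs of the skeleton. The two halves of Theorem~\ref{Tmain} are proved in Sections~\ref{Sbelow} and~\ref{Sabove}.

\subsection*{Index of notations}
\begin{itemize}
\item $\eps$, $\Lambda_y$, $\eps_y$, $\omega$: see Section~\ref{SSpar}.
\item $K$, $S$, $\eta$, $q$, $b$, $J$: parameters given by the permutation, see \eqref{param}.
\item $G$: the skeleton; $m$: its total length.
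\item $\P$, $\P_0$: the law of $G$ and a product law; $f(m)$: the density.
\item $|Q|$, $\|Q\|$, $\chi(Q)$: the length, number of edges and excess of $Q$.
\item $\tN_\ell$: the number of slim cycles of length $\ell$ in $G$.
\item $\cU_y$, $k(Q)$: unions of slim cycles, see Section~\ref{SSunions}.
\end{itemize}

\section{Definitions and notations}\label{Sdef}

\subsection{Parameters}\label{SSpar}
The constants $C,c>0$, and those implicit in $O$, $\lesssim$ and $\asymp$, depend only on $\theta$ and on quantities declared to be fixed. We assume that $n$ is large, and whp means with probability $1-o(1)$. By \eqref{beta}, $\beta\asymp\sqrt{g/n}$; in particular, $\beta$ is bounded.

Put $\eps:=T\ee^T/g$. The distance in Theorem~\ref{Tmain} is nondecreasing in $R$, and $\eps$ changes by a bounded factor when $R$ increases by one. We may therefore increase $R$ when $\eps\to0$, and decrease it when $\eps\to\infty$, so that
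\begin{equation}\label{Trange}
\tfrac12\log g\le T\le\log g .
\end{equation}
We assume this from now on. Let $\omega:=\max(\eps,1/\eps)^{1/4}$, so that $\omega\to\infty$ and $\omega\le g^{1/8}$. For $y\ge1$, let
\[
\Lambda_y:=\ee^y/y,\qquad \eps_y:=\Lambda_yT^2/g,\qquad\Lambda:=\Lambda_T .
\]
Note that $\eps_T=\eps$.

\subsection{Cycles and subgraphs}
Graphs may have loops and multiple edges. Cycles are simple and unoriented, and may have one or two edges. For a graph $Q$ with edge lengths, $|Q|$ is its total length and $\|Q\|$ its number of edges. Its \emph{excess} $\chi(Q)$ is the number of edges minus the number of vertices.

A \emph{branch vertex} has degree at least $3$. A connected graph of minimum degree at least $2$ and excess $\chi\ge1$ consists of at most $3\chi$ paths between branch vertices. It has at most $2^{\chi+1}$ cycles, and at most $8^\chi$ subgraphs of minimum degree at least $2$. A \emph{theta} is a union of three internally disjoint paths with the same two ends.

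Suppose that a cycle $\gamma$ meets a graph $H$ without being contained in it. Then $\gamma$ alternates between $r\ge1$ paths in $H$, possibly reduced to a vertex, and $r$ \emph{ears}, whose edges and inner vertices are outside $H$. We have $\chi(H\cup\gamma)=\chi(H)+r$.

\subsection{C-permutations}
A \emph{C-permutation} is a permutation whose cycles all have odd length. We use the following consequence of \cite[Theorem 5]{CFF}.

\begin{theorem}[\cite{CFF}]\label{TCFF}
Take a uniform rooted plane tree with $n$ edges, and an independent uniform C-permutation $\sigma$ of its $n+1$ vertices with $n+1-2g$ cycles. Identify the vertices in each cycle of $\sigma$. The resulting graph is distributed as the underlying graph of $\U$.
\end{theorem}

The cycles of $\sigma$ of length at least $3$ are called \emph{blocks}. We denote their sizes by $\nu_1,\nu_2,\dots$, and put $K:=\sum_i\nu_i$ and $S:=\sum_i\nu_i(\nu_i-1)$.

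\section{From C-decorated trees to the skeleton}\label{Sskel}

\subsection{Cycles in C-permutations}

\begin{lemma}\label{Lblocks}
There is $c_0>0$ such that, whp,
\[
K\asymp g,\quad K\le(1-c)n,\quad \sum_i\ee^{2c_0\nu_i}\lesssim g,\quad
\frac Sn=(\cosh\beta-1)\Bigl(1+O\Bigl(\frac{\omega}{\sqrt g}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $V:=n+1-2g\asymp n$ and $\tau:=\tanh(\beta/2)$. Let $\nu$ be a random odd integer with $\P(\nu=k)$ proportional to $\tau^k/k$. As in \cite{JL1}, the cycle lengths of $\sigma$ in random order are $V$ independent copies of $\nu$, conditioned to have sum $n+1$. By \eqref{beta}, $V\E\nu=n+1$.

The variable $\xi:=(\nu-1)/2$ satisfies $\P(\xi=0)\asymp1$, $\P(\xi=1)\asymp\beta^2$ and $\E\xi^3\lesssim\beta^2$. Hence $|\E\ee^{\mathrm iu\xi}|\le\ee^{-c\beta^2u^2}$ for $|u|\le\pi$. By Fourier inversion, a sum of at least $V/3$ copies of $\xi$ takes any given value with probability $O(g^{-1/2})$. By Lyapunov's central limit theorem and dominated convergence in the same integral, the sum of $V$ copies equals its mean $g$ with probability $\asymp g^{-1/2}$. So the conditional law of either half of the variables is at most $C$ times the product law.

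Choose $c_0$ with $\tau\ee^{4c_0}\le1-c$. If $h(1)=0$ and $0\le h(k)\lesssim\ee^{2c_0k}$, then $\Var h(\nu)\lesssim\beta^2$. By Chebyshev's inequality for each half, the sum of $h$ over the cycle lengths is $V\E h(\nu)+O(\omega\sqrt g)$ whp. Apply this to $k\mathbf 1_{k\ge3}$, $\ee^{2c_0k}\mathbf 1_{k\ge3}$ and $k(k-1)$. The lemma follows, since $V\P(\nu=1)\asymp n$ and $V\E\nu(\nu-1)=(n+1)(\cosh\beta-1)$.
\end{proof}

From now on we condition on block sizes that satisfy Lemma~\ref{Lblocks}. All estimates are uniform in these sizes. Define $\eta$, $q$, $b>0$ and $J$ by
\begin{equation}\label{param}
\eta:=\sqrt{\frac{K-1}n},\quad q:=\frac{1-\eta}{1+\eta},\quad
\cosh b=1+\frac{S\eta^2}{K-1},\quad J:=\lceil1/b\rceil .
\end{equation}
Then
\begin{equation}\label{bbeta}
q\ge c,\qquad 1-q\asymp\eta\asymp b,\qquad b=\beta\bigl(1+O(\omega/\sqrt g)\bigr).
\end{equation}
In particular, $bR=T+o(1)$ and $q^J\ge c$. We write $\lambda_\ell:=\lambda_\ell(b)$.

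\subsection{The skeleton}
Take a uniform plane binary tree with $K$ labelled leaves and $K-1$ labelled internal nodes, with an additional root edge above the root. Give each of its $2K-1$ edges an integer $t(e)\ge0$. The \emph{length} of $e$ is $t(e)+1$ if $e$ leads to a right child, and $t(e)$ otherwise. Let $m$ be the total length.

Partition the leaves into fixed sets of sizes $\nu_1,\nu_2,\dots$, which we also call blocks, and identify the leaves in each block. The result is the \emph{skeleton} $G$. Its edges of length zero form a forest, since following left edges from a node leads to a unique leaf.

Under $\P_0$, the $t(e)$ are independent of each other and of the tree, with $\P_0(t(e)=i)=(1-q)q^i$. Let $\P$ be the probability measure whose density with respect to $\P_0$ is
\[
f(m)\propto(2m+1)\binom{2n+1}{n-m}q^{-m}.
\]
A \emph{null chord} of a cycle is a path of length zero that joins two of its vertices and is otherwise disjoint from it.

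\begin{lemma}\label{Lskel}
Under $\P$, the lengths of the cycles of $G$ without a null chord are distributed as the cycle lengths of $\U$, given the block sizes.
\end{lemma}

\begin{proof}
In Theorem~\ref{TCFF}, the elements of the blocks are $K$ uniformly chosen distinct vertices, which we mark and label. After the identifications, every cycle lies in the subtree $\mathbf t$ spanned by the marked vertices and the root. If $\mathbf t$ has $m$ edges, then it extends to a tree with $n$ edges in $\frac{2m+1}{2n+1}\binom{2n+1}{n-m}$ ways: we graft a plane tree in each corner, the root corner counting twice.

Encode $\mathbf t$ recursively. Descend from the root to the first vertex $v$ that is marked or has at least two children; the distance travelled is the length of the root edge. If $v$ has no child, it becomes a leaf. Otherwise it becomes an internal node. Its right subtree encodes the subtree at the last child of $v$, with the root edge lengthened by one. Its left subtree encodes what remains of the subtree at $v$. This is a bijection onto plane binary trees with labelled leaves and lengths as above. The inverse contracts the edges of length zero and subdivides the others. The encoded tree therefore has law $\P$.

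Finally, after a forest is contracted, the cycles correspond to those cycles that met each of its components in a connected set. These are the cycles without a null chord.
\end{proof}

We have $\bar m:=\E_0m=\eta n+O(1/\eta)$ and $\Var_0m\asymp n$. Let $\cW$ be the set of $m$ with $|m-\bar m|\le g^{1/4}\sqrt n$.

\begin{lemma}\label{Lf}
We have $f\le C$, and $f(m)\lesssim\ee^{-c\sqrt g}$ if $|m-\bar m|\ge\frac12g^{1/4}\sqrt n$. If $|j|\lesssim T/b$, and $m$ or $m+j$ belongs to $\cW$, then
\[
\frac{f(m+j)}{f(m)}=1+O\Bigl(|j|\,\frac{|m-\bar m|+\sqrt n}n\Bigr)=1+o(1).
\]
\end{lemma}

\begin{proof}
The function $f$ is log-concave, and
\[
\frac{f(m+1)}{f(m)}=\frac{(2m+3)(n-m)}{q(2m+1)(n+m+2)} .
\]
For $|m-\bar m|\le2g^{1/4}\sqrt n$, the logarithm of this ratio is $-a_m(m-\bar m)/n+O(n^{-1/2})$, with $a_m\asymp1$. This gives the last claim, since $T/b\asymp T\sqrt{n/g}$. It also shows that $f\asymp\max f$ within two standard deviations of $\bar m$, so $\E_0f=1$ forces $\max f\lesssim1$. The tail bound follows by summation and log-concavity.
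\end{proof}

Thus upper bounds on expectations pass from $\P_0$ to $\P$.

\section{Counting subgraphs of the skeleton}\label{Scount}

In this section we work under $\P_0$. The results remain valid if $\eta$ is multiplied by $1+O(g^{-1/2})$, with $q$ and $b$ still given by \eqref{param}.

\subsection{Generating functions}
Each internal node has two \emph{slots}, for its children, and one \emph{head}, for its parent. Each leaf is a head. These are the half-edges of $G$, and an edge joins a slot to a head. A \emph{pattern} $Q$ is a set of such edges, with lengths, that can occur together.

By the cycle lemma, there are $(N-1)!$ plane trees on $N$ labelled nodes with prescribed numbers of children. Contracting the edges of $Q$ therefore gives
\begin{equation}\label{pattern}
\P_0(Q):=\P_0(Q\subset G)=\frac{(2K-2-\|Q\|)!}{(2K-2)!}\prod_{e\in Q}(1-q)q^{t(e)} .
\end{equation}
Give each possible edge the \emph{weight} $(1-q)q^{t(e)}/(2K-2)$, and extend weights multiplicatively. For patterns with $O(T^2)$ edges, the probability is the weight times $1+O(\|Q\|^2/g)$.

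A \emph{walk} is a nonempty sequence of possible edges in which consecutive edges use distinct half-edges of one vertex. Repetitions are allowed. A closed walk that turns $k\ge1$ times in a block is started at such a turn, and is counted with the factor $1/(2k)$. Closed walks that visit no block are not counted.

\begin{lemma}\label{Lwalk}
\textup{(i)} The walks of length $t$ between two given half-edges have total weight $O(b\ee^{bt}/g)$.

\textup{(ii)} The closed walks of length $\ell$ have total weight $\lambda_\ell$.

\textup{(iii)} Let $M:=\lceil C_0T\rceil$ for a large constant $C_0$. The open or closed walks with at least $M$ edges and length at most $3R$ have total weight $O(g^{-10})$.
\end{lemma}

\begin{proof}
Let $z$ mark the length. Left and right edges have generating functions $a_0:=(1-q)/(1-qz)$ and $a_1:=za_0$. A walk alternates between runs towards the root and runs away from it. The former end with a turn between the two slots of a node, and the latter with a turn in a block. A step of a run through an internal node has weight $a:=(a_0+a_1)/2$, and $a_0/(1-a)=2\eta/(1-z)$. So the walks between two given heads that never turn in a block have generating function
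\[
\frac{a_0a_1}{2(K-1)(1-a)^2}=\frac{2\eta^2z}{(K-1)(1-z)^2}.
\]
There are $S$ ways to turn in a block, and $S$ times this function is $\kappa z/(1-z)^2$, where $\kappa:=2(\cosh b-1)$. Put
\[
D(z):=(1-z)^2-\kappa z=(1-\ee^bz)(1-\ee^{-b}z).
\]
The closed walks have generating function $-\frac12\log\bigl(D(z)/(1-z)^2\bigr)$, which gives (ii). Walks between two heads, between a head and a slot of type $i\in\{0,1\}$, and between slots of types $i$ and $j$ have generating functions
\[
\frac{2\eta^2z}{(K-1)D(z)},\qquad\frac{\eta z^i(1-z)}{(K-1)D(z)},\qquad\frac{S\eta^2z^{i+j}}{(K-1)^2D(z)} .
\]
Since $[z^t]\,1/D\lesssim\ee^{bt}/b$ and $0\le[z^t]\,(1-z)/D\le\ee^{bt}$, (i) follows.

For (iii), take $z=\ee^{-Ab}$ with $A$ a large constant. Then $a\le2/3$ by \eqref{bbeta}, and $\kappa z/(1-z)^2\le A^{-2}$. All the series above therefore still converge when each edge gets an extra factor $5/4$. Summed over all end points, they are $O(g)$. The weight in (iii) is thus $O\bigl(g\,z^{-3R}(4/5)^M\bigr)$.
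\end{proof}

A cycle is \emph{slim} if it has at most $M$ edges. This property does not depend on the lengths. By (iii), whp every path with $M$ edges is longer than $3R$. In particular, whp every cycle of length at most $R$ is slim. Let $\tN_\ell$ be the number of slim cycles of length $\ell$.

\begin{lemma}\label{Lmean}
For $\ell\le3R$ we have $\E_0\tN_\ell=\lambda_\ell\bigl(1+O(T^2/g)\bigr)-\delta_\ell$, where $\delta_\ell\ge0$ and $\sum_\ell\delta_\ell=O(g^{-10})$.
\end{lemma}

\begin{proof}
By \eqref{pattern} and Lemma~\ref{Lwalk}, it remains to bound the closed walks that repeat a vertex $v$. Such a walk splits into two walks from $v$ to $v$, so their total weight is at most
\[
C\sum_v\deg(v)^4(\ell+1)b^2\ee^{b\ell}/g^2\lesssim b^2\ell\ee^{b\ell}/g\lesssim\lambda_\ell T^2/g.\qedhere
\]
\end{proof}

\subsection{Schemes}
A \emph{scheme} $H$ is a graph of minimum degree at least $2$ with nonnegative integer edge lengths, together with some circles that have positive integer lengths and no vertices. Circles count as edges in $\|H\|$, but contribute $0$ to $\chi(H)$.

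An \emph{embedding} of $H$ in $G$ sends vertices to distinct vertices, edges to paths of the same length, and circles to cycles of the same length, with no further intersections. A circle of length $\ell$ carries an origin and a direction, so it can be sent to a given cycle in $2\ell$ ways. We count only embeddings whose image has $O(T^2)$ edges. Put
\[
W(H):=g^{-\chi(H)}\ee^{b|H|}\prod_{\text{edges}}b\prod_{\text{circles}}\min(1,b\ell)\prod_{\text{vertices}}\deg(v)! .
\]

\begin{lemma}\label{Lembed}
The expected number of embeddings of $H$ is at most $C^{\|H\|}W(H)$. If a given vertex of $H$ must be sent to a given vertex $v$ of $G$, then this bound may be multiplied by $\ee^{c_0\deg v}/g$.
\end{lemma}

\begin{proof}
We have $\deg(v)^d\le C^dd!\,\ee^{c_0\deg v}$. By Lemma~\ref{Lblocks}, a vertex of degree $d$ and its half-edges can thus be placed in at most $C^dd!\,g$ ways. Now apply Lemma~\ref{Lwalk}(i) to each edge, and Lemma~\ref{Lwalk}(ii) to each circle.
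\end{proof}

Consider the thetas whose paths have at most $M$ edges each, and let $\ell_1\ge\ell_2\ge\ell_3$ be the lengths of these paths. For given lengths, the expected number of such thetas is $O(b^3\ee^{b(\ell_1+\ell_2+\ell_3)}/g)$. Summing, we obtain
\begin{equation}\label{theta}
\E_0\#\{\text{such thetas whose longest cycle has length }\ell\}\lesssim b\,\ee^{3b\ell/2}/g .
\end{equation}
Taking instead $\ell_3=0$ and $\ell_1+\ell_2\le R$ gives a sum that is $O(\eps)$. By Lemma~\ref{Lskel}, we may therefore couple the map and the skeleton so that
\begin{equation}\label{NtN}
\textstyle\sum_{\ell\le R}|N_\ell-\tN_\ell|\text{ is whp at most a variable with mean }O(\eps).
\end{equation}

We next add a cycle to a scheme. If the cycle is disjoint from $H$, it is a new circle; we then say that it has $r=0$ ears, and count it with the factor $1/(2\ell)$. If it has $r\ge1$ ears, we describe the new scheme by the positions of the $2r$ ends of the ears, in their order along the cycle, and by the lengths of the ears. A position is a vertex, or an integer point of an edge or circle, where a new vertex is then created.

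\begin{lemma}\label{Lstep}
Let $1\le y\le2T$ and $\Gamma:=b|H|+(\|H\|+r)^2$. Summing over the descriptions of schemes $H'$ obtained by adding to $H$ a cycle of length at most $y/b$ with $r$ ears,
\[
\sum\frac{W(H')}{W(H)}\le\frac{C\Lambda_y}{r!}\Bigl(\frac{C\Gamma(T+r)}g\Bigr)^r .
\]
\end{lemma}

\begin{proof}
For $r=0$ the sum is $\sum_{\ell\le y/b}\min(1,b\ell)\ee^{b\ell}/(2\ell)\lesssim\Lambda_y$.

Let $r\ge1$, and attach the $2r$ half-edges one at a time. Attaching one at position $u$ multiplies $W$ by a factor $\pi(u)$. This factor is $\deg(u)+1$ at a vertex, $6b$ on an edge, and $6b/\min(1,b\ell)$ on a circle. Thus
\begin{equation}\label{pimass}
\sum_u\pi(u)\lesssim b|H|+\|H\|+r .
\end{equation}
Let $d(u)$ be the distance from $u$ to the nearest vertex already present. For the next position $v$, each edge contributes $O(1)$ and each vertex its degree plus one, so
\[
\sum_v\pi(v)\ee^{-b\,d(u,v)}\lesssim1+(\|H\|+r)\ee^{-b\,d(u)} .
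\]
Also $\sum_u\pi(u)\ee^{-b\,d(u)}\lesssim\|H\|+r$. Hence
\begin{equation}\label{pipair}
\sum_{u,v}\pi(u)\pi(v)\ee^{-b\,d(u,v)}\lesssim\Gamma .
\end{equation}

Let $u_i,v_i$ be the ends of the $r$ paths of the cycle inside $H$. The ears have total length at most $y/b-\sum_id(u_i,v_i)$, and an ear of length $t$ multiplies $W$ by $b\ee^{bt}/g$. The sum over their lengths is therefore at most
\[
\Bigl(\frac Cg\Bigr)^r\,\frac{(T+r)^{r-1}}{(r-1)!}\;\ee^y\prod_{i=1}^r\ee^{-b\,d(u_i,v_i)} .
\]
Now use \eqref{pipair} $r$ times, together with $\ee^y\le2T\Lambda_y$.
\end{proof}

\subsection{Unions of cycles}\label{SSunions}
Let $1\le y\le2T$. Consider the patterns $Q$ that are unions of at most $3T$ slim cycles, each of length at most $y/b$. Let $k(Q)$ be the least number of such cycles with union $Q$. Let $\cU_y$ be the set of those $Q$ that are connected; for these, $k(Q)\le\chi(Q)+1$.

\begin{lemma}\label{Lunion}
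The sum of $\P_0(Q)$ over all such $Q$ with $k(Q)=k$ and $\chi(Q)=\chi$ is at most
\begin{equation}\label{crude}
(C\Lambda_y)^k(T^C/g)^\chi .
\end{equation}
The same sum restricted to $\cU_y$ is at most
\begin{equation}\label{sharp}
\begin{cases}
C\Lambda_y(C\eps_y)^{k-1}&\text{if }\chi=k-1,\\
(C\eps_y)^k(T^C/g)^{\chi-k}&\text{if }\chi\ge k.
\end{cases}
\end{equation}
If $Q$ must also contain a given vertex $v$, then \eqref{sharp} may be multiplied by $C(\chi+1)T\ee^{c_0\deg v}/g$.
\end{lemma}

\begin{proof}
Choose $k$ cycles with union $Q$. Each has an edge that lies in none of the others. So the $k!$ orderings give $k!$ different chains of partial unions. Describe a chain by adding the cycles one at a time, with $r_1+\dots+r_k=\chi$ ears in all. The description and an embedding of the final scheme determine the chain. The factors $1/(2\ell)$ compensate for the choices of origin and direction on new circles.

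Throughout the construction, $\|H\|\le3\chi+k$ and $\Gamma\lesssim\Gamma_0:=kT+(\chi+k)^2$. By Lemmas~\ref{Lembed} and~\ref{Lstep} and the multinomial theorem, the sum is at most
\[
\frac{(C\Lambda_y)^k}{k!}\,\frac1{\chi!}\Bigl(\frac{Ck\Gamma_0(T+\chi)}g\Bigr)^\chi .
\]
Since $\chi\le kM$, this gives \eqref{crude}.

If $Q$ is connected and $\chi\le6T$, then $\Gamma_0\lesssim(\chi+1)T$. The bound becomes $(C\Lambda_y)^k(CkT^2/g)^\chi/k!$, and \eqref{sharp} follows from $k^k\le\ee^kk!$. If $\chi>6T$, then $\chi\le2(\chi-k)$, and \eqref{sharp} follows from \eqref{crude}.

For the last claim, mark a vertex of the final scheme, or create one of degree $2$. Then use \eqref{pimass} and the second part of Lemma~\ref{Lembed}.
\end{proof}

Suppose that $\eps\to0$ and $y\le T+O(1)$, so that $\eps_y\to0$. For fixed $A$, summing \eqref{sharp} gives
\begin{equation}\label{sums}
\sum_{Q\in\cU_y}A^{\chi(Q)}\P_0(Q)=
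\begin{cases}
O(\Lambda_y)&\text{over all }Q,\\
O(\Lambda_y\eps_y)&\text{over }\chi(Q)\ge1,\\
O(g^{-10})&\text{over }\chi(Q)>T,\\
o(1)&\text{over }\chi(Q)\ge k(Q).
\end{cases}
\end{equation}
If we restrict to $k(Q)\le2$, the first two bounds hold for any $\eps$, provided that $\Lambda_y$ in the first is replaced by $\Lambda_y(1+\eps_y)$.

\begin{lemma}\label{Lvar}
Let $y\le T+O(1)$, and let $A$ be fixed. Let $\alpha$ be a function on the $Q\in\cU_y$ with $\chi(Q)\le T$, such that $|\alpha(Q)|\le\bar\alpha A^{\chi(Q)}$. Suppose that $\eps\to0$, or that $\alpha$ is supported on cycles. Then
\[
\Var_0\sum_{Q\subset G}\alpha(Q)\le\sum_{\textup{cycles }\gamma}\alpha(\gamma)^2\P_0(\gamma)+O\bigl(\bar\alpha^2\Lambda_y\eps_y\bigr).
\]
\end{lemma}

\begin{proof}
If $Q$ and $Q'$ are vertex-disjoint, then by \eqref{pattern} their indicators have covariance $O(\|Q\|\|Q'\|/g)\P_0(Q)\P_0(Q')$. Since $\|Q\|\le(\chi(Q)+1)M$, these pairs contribute $O(\bar\alpha^2\Lambda_y^2T^2/g)=O(\bar\alpha^2\Lambda_y\eps_y)$.

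For pairs with a common vertex we bound the two terms of the covariance separately. By the last claim of Lemma~\ref{Lunion}, the products $\P_0(Q)\P_0(Q')$ contribute at most
\begin{equation}\label{wedge}
C\sum_v\bigl(\bar\alpha\Lambda_yT\ee^{c_0\deg v}/g\bigr)^2\lesssim\bar\alpha^2\Lambda_y\eps_y .
\end{equation}
If $Q$ and $Q'$ both occur, then $Q\cup Q'\in\cU_y$. A union of excess $\chi\ge1$ comes from at most $64^\chi$ pairs, so these unions contribute $O(\bar\alpha^2\Lambda_y\eps_y)$ by \eqref{sums}. A union of excess $0$ means that $Q=Q'$ is a cycle.
\end{proof}

\section{Cycles below the threshold}\label{Sbelow}

Throughout this section, $\eps\to0$.

\subsection{Conditional intensities}
Give each cycle $\gamma$ of $G$ an independent uniform label $U_\gamma\in[0,1)$. Let $\Xi$ be the point process formed by the numbers $|\gamma|+U_\gamma$, for all slim $\gamma$ with $|\gamma|\le R$. Let $(\cF_x)$ be the filtration generated by $\Xi$ alone.

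Suppose that each cycle has a weight $w(\gamma)\ge0$ that does not depend on the labels. The \emph{intensity} of the weighted cycles is the predictable process $r_w$ such that
\begin{equation}\label{defr}
\E\sum_\gamma w(\gamma)\,\xi(|\gamma|+U_\gamma)=\E\int\xi(x)r_w(x)\dd x
\end{equation}
for all predictable $\xi\ge0$. For $x=\ell+u$ with $0\le u<1$, it is given by
\begin{equation}\label{rw}
r_w(x)=\frac1{1-u}\E\Bigl[\sum_{|\gamma|=\ell,\ U_\gamma\ge u}w(\gamma)\Bigm|\cF_{x-}\Bigr].
\end{equation}
In particular, $\E r_w(x)=\E\sum_{|\gamma|=\ell}w(\gamma)$. For $w=1$ we get the intensity $r$ of $\Xi$.

We compare $\Xi$ with the Poisson process of intensity $\lambda(x):=\lambda_{\lfloor x\rfloor}$. At time $x$, put
\[
\psi(a):=\min\bigl(|a|,a^2/\lambda(x)\bigr).
\]
Then $\psi(a+a')\le4\psi(a)+4\psi(a')$. Moreover, $\psi$ is within a factor $2$ of a convex function, so Jensen's inequality holds for $\psi$ up to this factor.

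The next lemma is a version of the criterion in \cite{KLS}.

\begin{lemma}\label{Lcrit}
Suppose that the restrictions of the two processes to $[1,x_0)$ are within distance $\delta$ in total variation, and that
\[
\P\Bigl(\int_{x_0}^{R+1}\psi(r-\lambda)\dd x>\delta\Bigr)\le\delta .
\]
Then the total variation distance between the two processes is bounded by a function of $\delta$ that tends to $0$ with $\delta$.
\end{lemma}

\begin{proof}
By the likelihood formula for point processes \cite[Section 7.2]{DVJ}, the likelihood ratio of $\Xi$ with respect to the Poisson process is
\[
\mathcal L=\mathcal L_0\exp\Bigl(\int_{x_0}^{R+1}\log(r/\lambda)\dd\Xi-\int_{x_0}^{R+1}(r-\lambda)\dd x\Bigr),
\]
where $\mathcal L_0$ is the ratio on $[1,x_0)$. By the first assumption, $\mathcal L_0$ is close to $1$ in probability. Stop when $\int\psi(r-\lambda)\dd x$ reaches $\delta$.

Where $|r-\lambda|>\lambda/2$, both $r$ and $|r-\lambda|$ are $O(\psi(r-\lambda))$. So this set contains a point of $\Xi$ with probability $O(\delta)$, and otherwise contributes $O(\delta)$ to the exponent. Elsewhere, the martingale $\int\log(r/\lambda)(\mathrm d\Xi-r\dd x)$ has variance $O(\delta)$, and $\int(r\log(r/\lambda)-r+\lambda)\dd x=O(\delta)$. Hence $\mathcal L$ is close to $1$ in probability. The distance is $\E(1-1/\mathcal L)_+$.
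\end{proof}

\subsection{Bounded lengths}

\begin{lemma}\label{Linit}
For fixed $y_0\ge1$, the vector $(\tN_\ell)_{\ell\le y_0/b}$ is, under $\P$, at total variation distance $o(1)$ from independent Poisson variables with means $\lambda_\ell$.
\end{lemma}

\begin{proof}
Fix $k$. Let $\mu_k(\ell_1,\dots,\ell_k)$ be the expected number of ordered $k$-tuples of distinct slim cycles with these lengths. The tuples whose cycles are not pairwise disjoint have a union of positive excess. By \eqref{crude} they contribute $o(1)$ in total.

Let $Q$ be the union of a disjoint tuple $\gamma_1,\dots,\gamma_k$. Under $\P_0$, conditioning on $Q\subset G$ changes $m$ by replacing $O(T)$ geometric lengths with lengths of sum $O(1/b)$. Lemma~\ref{Lf} therefore gives $\E_0[f(m)\mid Q\subset G]=1+o(1)$, uniformly in $Q$. By \eqref{pattern},
\[
\P(Q\subset G)=(1+o(1))\prod_i\P_0(\gamma_i).
\]
The sum of these products over tuples that are not disjoint is $o(1)$, as in \eqref{wedge}. With Lemma~\ref{Lmean}, we conclude that
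\[
\sum_{\ell_1,\dots,\ell_k\le y_0/b}\bigl|\mu_k(\ell_1,\dots,\ell_k)-\lambda_{\ell_1}\cdots\lambda_{\ell_k}\bigr|\to0 .
\]

The probability of any given multiset of lengths is expressed through the $\mu_k$ by inclusion--exclusion, and the partial sums are alternately upper and lower bounds. The same holds for the Poisson variables. Since $\sum_{\ell\le y_0/b}\lambda_\ell=O(1)$, we may truncate both expansions and the size of the multiset, with an arbitrarily small total error.
\end{proof}

\subsection{Three kinds of cycles}
A cycle is \emph{short} if it is slim and has length at most $R+2J$. An edge of a theta $\Theta$ is \emph{exclusive} if it lies on no short cycle other than those of $\Theta$. We classify the slim cycles $\gamma$ of length $\ell\le R$.
\begin{itemize}
\item $\gamma$ is \emph{free} if it has a \emph{private} edge, meaning an edge that lies on no other slim cycle of length at most $\ell$.
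\item $\gamma$ is \emph{tied} if it is a longest cycle of a theta whose three cycles are slim and whose three paths each contain an exclusive edge.
\item Otherwise, $\gamma$ is \emph{stray}.
\end{itemize}
A tied cycle is not free, since it is covered by the other two cycles of its theta.

\begin{lemma}\label{Lstray}
The expected number of stray cycles is $o(1)$.
\end{lemma}

\begin{proof}
Let $y:=b(R+2J)$. Call $F\in\cU_y$ \emph{forbidden} in any of the following cases, where $\chi=\chi(F)$:
\begin{enumerate}
\item[(a)] $\chi>T$;
\item[(b)] $\chi\ge k(F)$;
\item[(c)] $2\le\chi\le T$, and $F$ is the union of $\chi+2$ distinct short cycles that cover each edge at least twice.
\end{enumerate}

We first show that $\sum2^{\chi(F)}\P_0(F)=o(1)$, where the sum is over forbidden $F$. For (a) and (b), this is \eqref{sums}. In case (c), $b|F|\le(\chi+2)y/2$. Build $F$ from a circle by adding $\chi$ ears, and use \eqref{pimass}. This bounds the contribution of each $\chi$ by $T^C\ee^{(\chi+2)y/2}(T^C/g)^\chi$. The sum over $\chi\ge3$ is $o(1)$, because $\ee^y\lesssim g$.

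Let $\chi=2$ in case (c). Up to lengths, there are finitely many schemes with four distinguished cycles $\gamma_1,\dots,\gamma_4$, and each has at most $6$ edges. Suppose that the incidence vectors of the four cycles satisfy a linear relation over $\mathbb R$. The cycles with positive and with negative coefficients then have the same union. No cycle contains another, so there are two of each sign. Thus $k(F)=2$, and we are in case (b).

Otherwise, the edge lengths of the scheme are determined by the four numbers $|\gamma_i|$ and by at most two of the edge lengths. Since $|F|\le\frac12\sum_i|\gamma_i|$, Lemma~\ref{Lembed} bounds the contribution by
\[
Cg^{-2}T^2\Bigl(\sum_{\ell\le y/b}b\,\ee^{b\ell/2}\Bigr)^4\lesssim\eps^2 .
\]

It now suffices to show that each stray cycle $\gamma$ lies in a forbidden subgraph. If $\gamma$ lies in a connected union of short cycles of excess greater than $T$, then adding cycles to $\gamma$ one at a time gives a subgraph of type (a). We may thus assume that all the unions below have excess at most $T$.

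Suppose that the edges of a short cycle $\zeta$ are covered by other short cycles. Take a minimal cover $\gamma_1,\dots,\gamma_k$, with union $H$. Then $k\ge2$, and each $\gamma_i$ contains an edge of $\zeta$ that is in no other $\gamma_j$. Hence the $\gamma_i$ are independent modulo $2$, and $\chi(H)\ge k-1$. If $\chi(H)\ge k$, then $H$ is of type (b). Otherwise the $\gamma_i$ form a basis of the cycle space of $H$, and $\zeta=\gamma_1+\dots+\gamma_k$ modulo $2$. Then
\begin{equation}\label{double}
\zeta,\gamma_1,\dots,\gamma_k\text{ cover each edge of $H$ at least twice.}
\end{equation}
So $H$ is of type (c) if $k\ge3$, and $H$ is a theta if $k=2$.

Apply this to $\zeta=\gamma$, which is covered by slim cycles of length at most $|\gamma|$. Either we are done, or $\gamma$ is a longest cycle of a theta $\Theta$ with three slim cycles. Since $\gamma$ is not tied, some path of $\Theta$ has no exclusive edge. Let $\zeta_1,\zeta_2$ be the cycles of $\Theta$ through this path, and let $\zeta_0$ be the third.

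Then $\zeta_1$ is covered by $\zeta_0$ and by short cycles not in $\Theta$. Apply the argument above to $\zeta=\zeta_1$ and a minimal cover chosen among these cycles. Put $F:=H\cup\zeta_0$, which contains $\Theta$. If $\chi(H)\ge k$, then $F$ is of type (b). So assume that $\chi(H)=k-1$.

If $F=H$, then $k\ge3$, since otherwise $H=\Theta$ and the cover would use $\zeta_2$. Thus $F$ is of type (c). If $F\ne H$, then either $\chi(F)\ge k+1$, and $F$ is of type (b), or $\chi(F)=k$. In the last case, \eqref{double} shows that $\zeta_0,\zeta_2,\gamma_1,\dots,\gamma_k$ cover $F$ twice, so $F$ is of type (c).
\end{proof}

\subsection{Free cycles}
Fix $s_0\ge1$. For $\ell\le R$ and $y:=b\ell$, put
\[
s=s(\ell):=s_0+2\log\bigl(1+\min\{y,(T-y)_+\}\bigr).
\]
Fix a large $y_0=y_0(s_0)$ such that $s^2\le y$ whenever $y\ge y_0$. Let $x_0:=\lfloor y_0/b\rfloor+1$. In the rest of this section, integrals are over $[x_0,R+1)$, and sums over $\ell$ are over $x_0\le\ell\le R$. In this range, $\lambda_\ell\asymp b\Lambda_y$.

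Let $r_1$ be the intensity of the free cycles, with weight $\mathbf 1_{m\in\cW}$.

\begin{lemma}\label{Lfree}
We have $\E\int\psi(r_1-\lambda)\dd x\le C\ee^{-s_0}+o(1)$, where $C$ does not depend on $s_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the switching.}
Let $\gamma$ be a free cycle of length $\ell$ in $G$. Let $I$ be the set of $J$ consecutive integers starting at $\lceil s/b\rceil$, and choose $j\in I$ uniformly. Add $j$ units of length to $\gamma$, one at a time. Each unit goes to a private edge $e$, chosen with probability proportional to the current value of $t(e)+1$. Call the result $G'$. The slim cycles of length at most $\ell$ in $G'$ are those of $G$ other than $\gamma$, and their lengths are unchanged.

For a slim cycle $\gamma$ of $G'$ with length $\ell+j$, where $j\in I$, put
\[
\varphi(\gamma,G'):=\sum_G\frac{\P_0(G)}{\P_0(G')}\Pr\bigl((G,\gamma)\to G'\bigr).
\]
The sum is over those $G$ in which $\gamma$ is free and has length $\ell$. All these $G$ have the same set of private edges of $\gamma$, namely the edges that lie on no slim cycle of $G'$ of length at most $\ell$. Suppose that there are $p$ of them, and that their values $t(e)$ in $G'$ have sum $a+j$, with $a\ge0$.

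Consider a single unit that raises this sum from $x-1$ to $x$. The probabilities of reaching a given state, summed over the previous states, add up to $x/(x+p-1)$. Therefore
\begin{equation}\label{phi}
\varphi(\gamma,G')\le\frac1J\prod_{i=1}^jh(a+i),\qquad h(x):=\frac x{q(x+p-1)} .
\end{equation}
In particular, $\varphi\le q^{-j}/J\le\bar\varphi:=Cb\,\ee^{Cs}$.

Let $\Phi_j(G)$ be the sum of $\varphi(\gamma,G)$ over the slim cycles of length $\ell+j$, and put
\[
\Phi:=\sum_{j\in I}\Phi_j,\qquad
\widetilde\Phi:=\sum_{j\in I}\Phi_j\,\mathbf 1_{m-j\in\cW}\,\frac{f(m-j)}{f(m)} .
\]
By construction, $\E_0\Phi$ is the expected number of free cycles of length $\ell$ under $\P_0$. Keep the labels during the switching. Then the points of $\Xi$ before $\ell+U_\gamma$ are the same for $G$ and $G'$. So \eqref{defr} gives
\begin{equation}\label{r1}
r_1(x)=\E\bigl[\widetilde\Phi\bigm|\cF_{x-}\bigr],\qquad\ell\le x<\ell+1 .
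\end{equation}

By Lemma~\ref{Lf}, $|\widetilde\Phi-\Phi|\le\Delta\Phi$, where $\Delta\le1$ is a function of $m$ with $\E\Delta^2\lesssim T^2/g$. Hence
\[
\E\psi(r_1-\lambda_\ell)\lesssim\E\psi(\widetilde\Phi-\lambda_\ell)\lesssim\E_0\psi(\Phi-\lambda_\ell)+\lambda_\ell T^2/g .
\]
The last terms have sum $O(\eps)$. Moreover, Lemmas~\ref{Lmean} and~\ref{Lstray} and \eqref{theta} give
\[
\sum_\ell\psi(\E_0\Phi-\lambda_\ell)\lesssim o(1)+\frac{\Lambda T^4}{g^2}+\sum_\ell\frac{(b\,\ee^{3b\ell/2}/g)^2}{\lambda_\ell}=o(1),
\]
since the last sum is $O(T\ee^{2T}/g^2)$. It remains to bound $\sum_\ell\E_0\psi(\Phi-\E_0\Phi)$.

\emph{Step 2: expansion.}
Let $y':=b(\ell+\max I)$. Then $y'\le y+s+C\le T+s_0+C$. Call a cycle \emph{relevant} if it is slim, has length at most $y'/b$, and shares an edge with $\gamma$. The value $\varphi(\gamma,G)$ depends only on the union $Q^*$ of the relevant cycles, which include $\gamma$ itself. For any pattern $Q\supset\gamma$, define $\varphi(\gamma,Q)$ by the same rule, using only the cycles in $Q$. By inclusion--exclusion over sets of edges,
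\[
\varphi(\gamma,G)=\sum_{\gamma\subset Q\subset G}\alpha(\gamma,Q),\qquad
\alpha(\gamma,Q):=\sum_{\gamma\subset Q'\subset Q}(-1)^{\|Q\|-\|Q'\|}\varphi(\gamma,Q').
\]
The coefficient $\alpha(\gamma,Q)$ vanishes unless $Q$ is a union of relevant cycles. Furthermore, $\varphi(\gamma,Q')$ depends only on which of the paths between branch vertices of $Q$ lie entirely in $Q'$. The alternating sum therefore reduces to one over sets of these paths, and $|\alpha(\gamma,Q)|\le8^{\chi(Q)}\bar\varphi$.

Let $\Phi^\flat$ be obtained from $\Phi$ by keeping only the terms with $\chi(Q)\le T$. This changes nothing for $\gamma$ unless $\chi(Q^*)>T$. In that case, each retained $Q$ can be extended, by adding relevant cycles, to some $Q''\in\cU_{y'}$ with $Q''\subset G$ and $\chi(Q'')>T$. Each $Q''$ arises from at most $C^{\chi(Q'')}$ pairs $(\gamma,Q)$. By \eqref{sums},
\[
\E_0|\Phi-\Phi^\flat|\lesssim\bar\varphi\,g^{-10},
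\]
and the sum of this over $\ell$ is $o(1)$.

Apply Lemma~\ref{Lvar} with $\alpha(Q):=\sum_\gamma\alpha(\gamma,Q)$. Since $\Lambda_{y'}\lesssim\ee^s\Lambda_y$, we obtain
\begin{equation}\label{varflat}
\Var_0\Phi^\flat\le\sum_\gamma\varphi(\gamma,\gamma)^2\P_0(\gamma)+O\bigl(b^2\ee^{Cs}\Lambda_y\eps_y\bigr).
\end{equation}
After division by $\lambda_\ell$, the error terms sum to $o(1)$. Indeed, $\eps_y\lesssim\eps\,\ee^{-(T-y)/2}$, while $\ee^{Cs}$ is at most $\ee^{Cs_0}$ times a fixed power of $1+(T-y)_+$.

\emph{Step 3: the diagonal term.}
Fix the edges of $\gamma$ but not their lengths, and let $P(i)$ be the probability that $\gamma$ occurs with length $i$. In the pattern $\gamma$ all edges are private, and \eqref{phi} is an equality. From the negative binomial distribution, for $a\ge0$,
\[
J\varphi(\gamma,\gamma)=\prod_{i=1}^jh(a+i)=\frac{P(\ell)}{P(\ell+j)} .
\]
If $a<0$, then $\varphi(\gamma,\gamma)=P(\ell)=0$. We claim that
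\begin{equation}\label{diag}
\frac{P(\ell)^2}{P(\ell+j)}\le\ee^{-bj}P(\ell)+CP(\ell-j).
\end{equation}
The function $h$ is nondecreasing, so this is clear if $h(a+j)\le\ee^{-b}$.

Otherwise, $p-1\lesssim b(a+j)$. Since $a\le\ell\le a+p$ and $j\lesssim\ell/\sqrt{y_0}$, it follows that $a-j\asymp\ell$ and $p-1\lesssim b\ell$. Hence $(\log h)'\lesssim b/\ell$ on $[a-j,a+j]$, and
\[
\frac{P(\ell)}{P(\ell+j)}\le\ee^{Cbj^2/\ell}\prod_{i=0}^{j-1}h(a-i)=\ee^{Cbj^2/\ell}\,\frac{P(\ell-j)}{P(\ell)} .
\]
As $bj^2/\ell\lesssim s^2/y\le1$, this proves \eqref{diag}.

Sum \eqref{diag} over the choices of edges and over $j$. By Lemma~\ref{Lmean}, the first term in \eqref{varflat} is at most
\[
CJ^{-2}\sum_{j\in I}\bigl(\ee^{-bj}\lambda_\ell+\lambda_{\ell-j}\bigr)\lesssim b\,\ee^{-s}\lambda_\ell .
\]
Finally, $\sum_\ell b\,\ee^{-s(\ell)}\lesssim\ee^{-s_0}$. The constants in this step do not depend on $s_0$.
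\end{proof}

\subsection{Tied cycles}
An edge of a theta $\Theta$ is \emph{marked} if it is incident to a branch vertex of $\Theta$, or of $\Theta\cup\zeta$ for some short cycle $\zeta$. Put $\rho(e):=\min(t(e)+1,J)$ and
\[
Y_y:=\sum_{(\Theta,e)}\frac1{\max(\rho(e),J/g)} .
\]
Here $\Theta$ runs over the thetas whose three cycles are slim and have length at most $y/b$, and $e$ runs over the marked edges of $\Theta$. Let $L:=\min(T,1+\log J)$.

\begin{lemma}\label{LY}
Let $1\le y\le T+O(1)$. For each $i$, the expected number of these pairs $(\Theta,e)$ with $t(e)=i$ is $O(b\,\ee^{3y/2}/g)$. Moreover, $\E Y_y\lesssim bL\,\ee^{3y/2}/g$.
\end{lemma}

\begin{proof}
A cycle $\zeta$ with $r$ ears on $\Theta$ accounts for at most $4r$ additional marked edges. By Lemma~\ref{Lstep}, summing over the unions $\Theta\cup\zeta$, with this multiplicity, multiplies the bound \eqref{theta} by at most $C\eps+\Lambda\sum_{r\ge2}(T^C/g)^r=o(1)$. So the expected number of all pairs $(\Theta,e)$ is $O(\ee^{3y/2}/g)$. This remains true if the length bounds on $\Theta$ and on $\zeta$ are increased by $J$.

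Given a pair with $t(e)=i$, lengthen $e$ by any $j\in\{0,\dots,J-1\}$. This gives $J$ pairs of the enlarged kind, and each changes the $\P_0$-probability by a factor $q^j\ge c$. For fixed $i$ the operation is injective. This proves the first claim. The second follows by summing over $i<J$, and noting that the pairs with $t(e)\ge J$ have $\rho(e)=J$.
\end{proof}

For each tied cycle $\gamma$, choose a theta $\Theta$ as in the definition. Orient its paths away from the branch vertex that comes first in a fixed order. Let $e_1,e_2$ be the first exclusive edges on the two paths that form $\gamma$. Let $e_3$ be the first exclusive edge on the third path, and put $\rho:=\rho(e_3)$.

The edge $e_3$ is marked. Indeed, it is either first on its path, or the preceding edge lies on a short cycle that avoids $e_1$, $e_2$ and $e_3$.

Consider the tied cycles with $\rho\ge J/g$, on the event $m\in\cW$. Let $r_2$ be their intensity with weight $1-1/\rho$, and $r_3$ their intensity with weight $1/\rho$.

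\begin{lemma}\label{Ltied}
We have $\int\bigl(\psi(r_2)+\psi(r_3)\bigr)\dd x\to0$ in probability.
\end{lemma}

\begin{proof}
Let $Y:=Y_{b(R+2J)}$, and let $\gamma$ have length $\ell$. For each $1\le j<\rho$, with weight $1/\rho$, form $G'$ by lengthening $e_1$ and $e_2$ by $j$ and shortening $e_3$ by $j$. Then $\gamma$ becomes longer by $2j$, and the other two cycles of $\Theta$ keep their lengths. Every other slim cycle through a modified edge stays longer than $R$. So the points of $\Xi$ before $\ell+U_\gamma$ do not change. Also, $\P(G)/\P(G')=O(1)$ by Lemma~\ref{Lf}.

In $G'$, the edge $e_3$ is still marked and $\rho(e_3)$ has not increased. No cycle through $e_1$ or $e_2$ has become shorter, so these two edges are still exclusive. The edges before them on their paths are still not exclusive, since the short cycles responsible avoid all three modified edges. Hence $(G',\Theta,e_3,\ell)$ determines $\gamma$, $j$, $e_1$, $e_2$ and $G$. By \eqref{defr} and \eqref{rw}, respectively, we get for $x=\ell+u$
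\[
r_2(x)\le C\E[Y\mid\cF_{x-}],\qquad r_3(x)\le\frac{\E[Y\mid\cF_{x-}]}{1-u}.
\]

Let $B:=\eps^{-1}bL\,\ee^{3T/2}/g$. By Lemma~\ref{LY} and Doob's inequality, whp $\E[Y\mid\cF_{x-}]\le B$ for all $x$. On this event,
\[
\psi(r_2)\le\frac{CB\,r_2}{\lambda_\ell},\qquad
\psi(r_3)\le r_3\min\Bigl(1,\frac B{(1-u)\lambda_\ell}\Bigr).
\]
By \eqref{theta}, the first bound has expected integral at most
\[
CB\sum_\ell\frac{b\,\ee^{3b\ell/2}}{g\lambda_\ell}\lesssim\frac{BT\ee^{T/2}}{bg}\lesssim\eps .
\]

For the second bound, $\E r_3(\ell+u)$ does not depend on $u$. The integral of the minimum over $u$ is $O(TB/\lambda_\ell)$, because $\lambda_\ell/B\le g^C$. Group the $\ell$ according to $y=\lceil b\ell\rceil$. In each group, the sum of $\E r_3(\ell)$ is at most $\E Y_y$. The expected integral is therefore at most
\[
CTB\sum_{y\le T+2}\frac{\E Y_y}{b\Lambda_y}\lesssim\frac{T^2BL\,\ee^{T/2}}g=bL^2\eps\lesssim\eps .\qedhere
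\]
\end{proof}

\subsection{Finishing the proof below the threshold}

\begin{proof}[Proof of Theorem~\ref{Tmain} when $\eps\to0$]
Write $r=r_1+r_2+r_3+r_4$. The remainder $r_4$ counts stray cycles, tied cycles with $\rho<J/g$, and cycles that occur when $m\notin\cW$. By Lemmas~\ref{Lstray}, \ref{LY} and~\ref{Lf},
\[
\E\int r_4\dd x\lesssim o(1)+\ee^{3T/2}/g^2+\ee^{-c\sqrt g}\Lambda=o(1).
\]
With Lemmas~\ref{Lfree} and~\ref{Ltied}, this gives, for each $\delta>0$,
\[
\P\Bigl(\int\psi(r-\lambda)\dd x>\delta\Bigr)\le C\ee^{-s_0}/\delta+o(1).
\]
Take $s_0$ large and apply Lemmas~\ref{Linit} and~\ref{Lcrit}. Since $\delta$ is arbitrary, $(\tN_\ell)_{\ell\le R}$ is at distance $o(1)$ from independent Poisson variables with means $\lambda_\ell(b)$. By \eqref{NtN}, so is $(N_\ell)_{\ell\le R}$.

Finally, \eqref{bbeta} gives
\[
\sum_{\ell\le R}\Bigl(\sqrt{\lambda_\ell(b)}-\sqrt{\lambda_\ell(\beta)}\Bigr)^2\lesssim\frac{\Lambda T^2\omega^2}g=\eps^{1/2}.
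\]
This sum bounds the squared Hellinger distance between the two Poisson vectors, so we may replace $b$ by $\beta$. We conclude by averaging over the block sizes.
\end{proof}

\section{Cycles above the threshold}\label{Sabove}

\begin{proof}[Proof of Theorem~\ref{Tmain} when $\eps\to\infty$]
By \eqref{Trange}, $\eps\le\log g$. Let $\mathcal I$ be the interval with centre $\sum_{\ell\le R}\lambda_\ell(\beta)\asymp\Lambda$ and radius $2\eps^{1/4}\sqrt\Lambda$. Whp, the sum $Z_1+\dots+Z_R$ lies in the middle half of $\mathcal I$. By \eqref{NtN} and Lemma~\ref{Lf}, it suffices to show that
\[
\P_0(X_0\in\mathcal I)\to0,\qquad\text{where }X_0:=\sum_{\ell\le R}\tN_\ell .
\]

Fix $k\ge1$ and put $\delta:=k^{-2}$. For $0\le i\le k$, define $q_i$ by
\[
1-q_i=(1-q)(1-\delta/\sqrt g)^i .
\]
Let $G_i$ have the product law with parameter $q_i$, and let $X_i$ be its number of slim cycles of length at most $R$. The squared Hellinger distance between the geometric laws with parameters $q$ and $q_i$ is $O(k^2\delta^2/g)$. Since there are $2K-1\asymp g$ edges,
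\begin{equation}\label{tvi}
\dtv(G_0,G_i)\le Ck\delta=C/k,
\end{equation}
where $C$ does not depend on $k$.

The quotient of the generating functions for $q_{i+1}$ and $q_i$ is
\[
\frac{(1-q_{i+1})(1-q_iz)}{(1-q_i)(1-q_{i+1}z)} .
\]
This is a probability generating function with constant term $1-\delta/\sqrt g$. We can therefore obtain $G_{i+1}$ from $G_i$ by lengthening the edges independently, each with probability $\delta/\sqrt g$. Then $D_i:=X_i-X_{i+1}$ counts the slim cycles whose length crosses $R$.

The parameter $b$ of $G_{i+1}$ is smaller than that of $G_i$ by a relative amount $\asymp g^{-1/2}$. By Lemma~\ref{Lmean},
\[
\E D_i\asymp\Lambda T/\sqrt g=\sqrt{\eps\Lambda}.
\]
Given $G_i$, each slim cycle crosses $R$ with probability at most $\bar\alpha:=M\delta/\sqrt g$, and this probability depends only on the cycle. So Lemma~\ref{Lvar} gives
\[
\Var\E[D_i\mid G_i]\lesssim\bar\alpha^2\Lambda(1+\eps).
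\]
Edge-disjoint cycles cross independently, given $G_i$. By \eqref{sharp} with at most two cycles,
\[
\E\Var(D_i\mid G_i)\lesssim\bar\alpha\Lambda(1+\eps).
\]
Since $\bar\alpha\Lambda\asymp\E D_i\gg\eps$, we have $\Var D_i=o((\E D_i)^2)$.

Thus whp every $D_i$ exceeds the length of $\mathcal I$, and then at most one of $X_0,\dots,X_k$ belongs to $\mathcal I$. By \eqref{tvi},
\[
\limsup_{n\to\infty}\P_0(X_0\in\mathcal I)\le\frac1{k+1}+\frac Ck .
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
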